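\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Concentration on circles and the critical charge]{Concentration on circles for nonlinear Schr\"odinger--Poisson systems: all exponents and the critical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every exponent $p>1$, we construct positive solutions of weighted nonlinear Schr\"odinger--Poisson systems that concentrate on one or several circles. The usual growth conditions are replaced by sharp thresholds: the charge of the circles has to exceed a critical value determined by the potentials at infinity, and there is a similar condition at the origin. In two model cases we compute the critical charge and show that, at the threshold, existence is decided by the sign of an explicit local quantity.
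\end{abstract}

\maketitle

\section{Introduction}

We are concerned with positive solutions of
\begin{equation}\label{SP}
\left\{\begin{array}{l}
-\eps^2\Delta u+V(x)u+\rho(x)\phi u=K(x)u^p,\qquad x\in\R^3,\\[2pt]
-\Delta\phi=\rho(x)u^2,
\end{array}\right.
\end{equation}
that concentrate on circles as $\eps\to0$. We want to know for which exponents and which potentials they exist. The simplest consequence of our answer is the following.

\begin{Thm}\label{T1}
Let $p>1$, $K\equiv\rho\equiv1$, and let $V\in C(\R^3\setminus\{0\})$ be radial and nonnegative. Suppose that $r\mapsto rV(r)^{2/(p-1)}$ has a strict local minimum or maximum at $r^*>0$, with $V(r^*)>0$. Then for small $\eps$, \eqref{SP} has a positive cylindrically symmetric solution concentrating on a circle of radius $r^*$ centered at the origin.
\end{Thm}

For $p>3$ and a minimum, this is due to Bonheure, Di Cosmo and Mercuri \cite{BDM}, whose paper is the closest earlier work. The range $p\le3$ is of a different nature. There, if $V$ has compact support, the equation without the Poisson term has no positive solution at all (see \cite{MVS}), so this term cannot be treated as a perturbation.

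For the Schr\"odinger equation, concentration on spheres was studied in \cite{AMN,BDVS}, and decaying potentials in \cite{BVS,MVS,BB}. For Schr\"odinger--Poisson systems, see \cite{Ruiz} for concentration on spheres and \cite{IV,MT} for concentration at points. Bonheure and Mercuri \cite{BM} observed that the Poisson term improves the decay of solutions, and this is built into the growth conditions of \cite{BDM}.

Our starting point is that a solution concentrating on a circle has total charge of order $\eps^2$. Away from the circle, $\rho\phi u$ then has exactly the order of $\eps^2\Delta u$. Hence the admissible growth of $K$ depends on the circle, through its charge. Restrictions on the mass, in the opposite direction, are known for the Choquard equation \cite{MVS2}. We now give the setting.

\subsection{The potentials}
Let $\Omega=\R^3\setminus\{0\}$ and write $x=(x',x'')\in\R\times\R^2$, $r=|x''|$. A function is \emph{symmetric} if it depends only on $(x',r)\in\R^2_+:=\R\times(0,\infty)$. We identify a point of $\R^2_+$ with a circle of $\R^3$, and a disc $B(\xi,s)\subset\R^2_+$ with a solid torus.

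The functions $V,K,\rho\in L^\infty_\loc(\Omega)$ are nonnegative and symmetric. We fix an open set $\mathcal O\subset\R^2_+$ in which they are continuous and $V,K>0$. Any further smoothness is required in $\mathcal O$ only. For $k\ge1$, $\X$ is the set of $k$-tuples $\xi=(\xi_1,\dots,\xi_k)$ of distinct points of $\mathcal O$. If $V,K,\rho$ are even in $x'$, we also consider the subset $\X^e$ on which all the $\xi_i$ lie in $\{x'=0\}$.

\subsection{The nonlinearity}
We only assume $1<p<\infty$. Put $\Gamma=1/(4\pi|x|)$ and $\phi_u=\Gamma*(\rho u^2)$. A \emph{positive solution} is a positive $u\in H^2_\loc(\Omega)$, with $\phi=\phi_u\not\equiv\infty$, that satisfies the first equation in $\Omega$. The solutions we construct are moreover bounded weak solutions on $\R^3$ in the energy space
\begin{equation}\label{space}
\Bigl\{u\in\mathcal D^{1,2}(\R^3):\ \int_{\R^3}(V+\rho\phi_u)u^2<\infty\Bigr\}.
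\end{equation}

\subsection{The auxiliary potential and the charge}
For $a,b>0$, the equation $-\Delta U+aU=bU^p$ in $\R^2$ has, up to translations, a unique positive solution vanishing at infinity. This solution $U=U_{a,b}$ is radially decreasing, decays exponentially and satisfies $|\nabla U|\le CU$. The kernel of $\mathcal L=-\Delta+a-pbU^{p-1}$ in $H^1(\R^2)$ is spanned by $\partial_1U,\partial_2U$. If $\int U^p\varphi=0$, then $\langle\mathcal L\varphi,\varphi\rangle\ge0$, with equality only on the kernel. See \cite{GNN,Kwong,AM}. The Nehari and Pohozaev identities show that the energy $\mathcal E(a,b)$ of $U$ satisfies
\begin{equation}\label{ids}
\mathcal E=\frac12\int|\nabla U|^2=\mathcal E(1,1)\Bigl(\frac ab\Bigr)^{\frac2{p-1}},\qquad
\frac a2\int U^2=\frac b{p+1}\int U^{p+1}=\frac{2\mathcal E}{p-1}.
\end{equation}
For $\xi=(\xi',r)\in\mathcal O$, set $U_\xi=U_{V(\xi),K(\xi)}$, $m(\xi)=\int U_\xi^2$ and
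\[
\M=r\,\mathcal E(V,K),\qquad Q=\frac{r\rho m}2=\frac2{p-1}\,\frac{\rho\M}V,\qquad P=\frac Q{|\xi|},\qquad \N=\frac{Q^2}{2\pi r}.
\]
We extend these four functions to $\X$ by summing over the $k$ circles. Let $\psi_\xi$ be the Newtonian potential of the circles $\xi_i$ with line densities $\rho(\xi_i)m(\xi_i)$. Then
\begin{equation}\label{psi}
\psi_\xi(x)=\frac{Q(\xi)}{|x|}+O(|x|^{-2})\ \text{ at infinity},\qquad \psi_\xi(x)=P(\xi)+O(|x|)\ \text{ at }0 .
\end{equation}
We call $Q(\xi)$ the \emph{charge} of $\xi$.

Let $h(x)=(1+|x|^2)^{-1/2}$. Given $\xi^\eps\in\X$, let $d$ be the distance to the union of its circles. We say that $u_\eps$ \emph{concentrates along} $\xi^\eps$ if
\begin{gather}
\liminf_{\eps\to0}\min_iu_\eps(\xi_i^\eps)>0,\qquad u_\eps\le C\exp\Bigl(-\frac c\eps\,\frac d{1+d}\Bigr)h,\label{C1}\\
\lim_{\eps\to0}\ \sup_{\{d\ge s\}}h^{-1}\bigl|\eps^{-2}\phi_{u_\eps}-\psi_{\xi^\eps}\bigr|=0\quad\text{for every }s>0.\label{C2}
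\end{gather}
The bounds \eqref{C1} are those of \cite{BDM}, and \eqref{C2} is their counterpart for $\phi$.

\subsection{The growth conditions}
Let $I_\infty$ be the set of $q\ge0$ for which there are $\lambda>0$ and a positive $w\in H^2_\loc$, defined for large $|x|$, such that
\begin{equation}\label{Winf}
-\Delta w+\Bigl(\lambda V+\frac{q\rho}{|x|}\Bigr)w\ge Kw^p .
\end{equation}
Define $I_0$ in the same way from the inequality
\begin{equation}\label{W0}
-\Delta w+(\lambda V+q\rho)w\ge Kw^p\qquad\text{for small }|x|>0.
\end{equation}
Each of these sets is a half-line or is empty. The \emph{critical charge} is $Q_*=\inf I_\infty\in[0,\infty]$, and we put $P_*=\inf I_0$. We call $\xi\in\X$ \emph{admissible} if
\[
\bigl(Q(\xi)>Q_*\ \text{ or }\ 0\in I_\infty\bigr)\quad\text{and}\quad\bigl(P(\xi)>P_*\ \text{ or }\ 0\in I_0\bigr).
\]
Explicit sufficient conditions are given in Lemma \ref{Lbar}.

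\subsection{The main results}
Let $\Lambda$ be a nonempty relatively compact open subset of $\X$, or of $\X^e$. In the second case, gradients are taken along $\X^e$. We assume one of the following:
\begin{itemize}
\item[$(\Lambda_1)$] $\inf_\Lambda\M<\inf_{\partial\Lambda}\M$;
\item[$(\Lambda_2)$] $\sup_\Lambda\M>\sup_{\partial\Lambda}\M$;
\item[$(\Lambda_3)$] $V,K\in C^1$, $\nabla\M\ne0$ on $\partial\Lambda$ and $\deg(\nabla\M,\Lambda,0)\ne0$.
\end{itemize}
Accordingly, $\mathcal Z$ is the compact set of minimum, maximum or critical points of $\M$ in $\Lambda$.

\begin{Thm}\label{T2}
Let $p>1$.
\begin{enumerate}[(i)]
\item Suppose that every point of $\mathcal Z$ is admissible. Then for all small $\eps$, \eqref{SP} has a positive symmetric solution $u_\eps$ in the space \eqref{space}. These solutions concentrate along some $\xi^\eps\in\Lambda$ with $\dist(\xi^\eps,\mathcal Z)\to0$, and $u_\eps(\xi_i^\eps+\eps\,\cdot)-U_{\xi_i^\eps}\to0$ in $C^1_\loc(\R^2)$.
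\item Conversely, suppose that for a sequence $\eps\to0$, positive symmetric solutions concentrate along $\xi^\eps\to\bar\xi\in\X$. Then $Q(\bar\xi)\ge Q_*$ and $P(\bar\xi)\ge P_*$. If $V,K\in C^1$, then also $\nabla\M(\bar\xi)=0$.
\end{enumerate}
\end{Thm}

The main theorem of \cite{BDM} concerns $p>3$, $k=1$, $\Lambda\subset\X^e$ and $(\Lambda_1)$, under a list of explicit growth conditions.

Theorem \ref{T2} leaves two questions: what happens at the threshold, and whether \eqref{C2} is needed in (ii). We study them in two models. In both, $K$ and $\rho$ are bounded near the origin, and for large $|x|$ we have $V=0$ and
\[
\begin{array}{llllll}
\text{(A)}&\rho=|x|^{-1},&K=|x|^\sigma,&\sigma>p-3,&\gamma:=\frac{2+\sigma}{p-1},&q_*:=\gamma(\gamma-1);\\[4pt]
\text{(B)}&\rho=1,&K=|x|^{-1}e^{\sigma\sqrt{|x|}},&\sigma>0,&\gamma:=\frac\sigma{p-1},&q_*:=\gamma^2/4.
\end{array}
\]
At a nondegenerate critical point $\bar\xi\in\X$ of $\M$, set
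\[
\mathcal B=\sum_{i=1}^k\Bigl[\frac{3-p}{p-1}\,\frac{\rho Q^2}{\pi rV}-\nabla Q\cdot(D^2\M)^{-1}\nabla\N\Bigr](\bar\xi_i).
\]

\begin{Thm}\label{T3}
Let $p>1$, assume {\rm(A)} or {\rm(B)}, and let $\bar\xi\in\X$. Then $0\in I_0$ and $Q_*=q_*$.
\begin{enumerate}[(i)]
\item If $Q(\bar\xi)<Q_*$, no sequence of positive symmetric solutions satisfies \eqref{C1} with $\eps\to0$ and $\xi^\eps\to\bar\xi$. If $Q(\bar\xi)=0$, the upper bound in \eqref{C1} is impossible even for nonsymmetric solutions.
\item Let $V,K,\rho\in C^3$ and let $\bar\xi$ be a nondegenerate critical point of $\M$ with $Q(\bar\xi)=Q_*$. If $\mathcal B<0$, there is again no such sequence. If $\mathcal B>0$, the conclusion of Theorem \ref{T2}(i) holds with $\mathcal Z=\{\bar\xi\}$.
\end{enumerate}
\end{Thm}

In model (A), the inequality $Q(\bar\xi)>Q_*$ reads
\[
p>1+\frac{2+\sigma}{\frac12+\sqrt{\frac14+Q(\bar\xi)}} .
\]
Theorem \ref{T3} also shows that two of the growth conditions of \cite{BDM} are not sufficient as stated; see Section \ref{Scomp}.

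In Section 2 we solve a penalized problem on large annuli, up to finitely many multipliers. Section 3 gives the asymptotics of its solutions and eliminates the multipliers. The three theorems are proved in Section 4. Section 5 contains complements, among them a result on concentration driven by $\rho$. We use the following notation:
\begin{itemize}
\item[-] $A_R=\{1/R<|x|<R\}$ and $\Omega_R=\Omega\setminus\overline{A_R}$;
\item[-] $t_\eps=\eps^2|\log\eps|$, and $c,C$ are positive constants independent of $\eps$;
\item[-] $d\nu=dx/(2\pi\eps^2)$, so that $d\nu=r\,dy$ in the variables $(x',r)=\xi_i+\eps y$.
\end{itemize}
We often use Picone's inequality: if $w>0$ and $-\Delta w+Ww\ge fw$ in an open set, then $\int f\varphi^2\le\int(|\nabla\varphi|^2+W\varphi^2)$ for all $\varphi\in H^1$ with compact support in that set.

\section{Existence for the penalized problem}

We combine the penalization method of \cite{DF,BVS,MVS}, with a truncation adapted to a barrier as in \cite{MVS2}, and a finite-dimensional reduction in the spirit of \cite{AM,Amann}. The Coulomb energy is not uniformly controlled by our norm. We use its convexity instead.

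Fix $s_0>0$ such that, for all $\xi\in\bar\Lambda$, the closed discs $\bar B(\xi_i,4s_0)$ are disjoint and contained in $\mathcal O$. Let $T$ be the union of the $\bar B(\xi_i,3s_0)$ over all $i$ and all $\xi\in\bar\Lambda$. We suppose given $q_\infty\in I_\infty$ and $q_0\in I_0$ such that
\begin{equation}\label{stand}
q_0=q_\infty=0\qquad\text{or}\qquad Q>0\ \text{ on }\bar\Lambda .
\end{equation}
Let $w$ be a positive continuous function on $\Omega$ that satisfies \eqref{Winf} with $q=q_\infty$ and \eqref{W0} with $q=q_0$. By averaging and Jensen's inequality, we may take $w$ symmetric. If $\Lambda\subset\X^e$, symmetric functions are also taken even in $x'$ throughout the construction.

Let $n$ be so large that all the above discs lie in $A_{n/2}$. Let $E$ be the space of symmetric functions in $H^1_0(A_n)$, with norm
\[
\|u\|^2=\int(\eps^2|\nabla u|^2+Vu^2)\,d\nu .
\]
\emph{All constants, all terms $o(1)$ and all smallness conditions on $\eps$ are uniform in $n$ and in $\xi\in\bar\Lambda$.} A cut-off and the planar Sobolev inequality give, on the $s_0/2$-neighbourhood $T'$ of $T$,
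\begin{equation}\label{sob}
\|u\|_{L^q(T',\nu)}\le C_q\|u\|,\qquad 2\le q<\infty .
\end{equation}

Put $\delta=\eps^{5/(p-1)}$. Let $g(x,t)=K(x)t_+^p$ if $x\in T$ or $t\le\delta w(x)$. For $x\notin T$, continue $g(x,\cdot)$ beyond $\delta w(x)$ by its tangent line. Then
\begin{equation}\label{g}
0\le\partial_tg(x,t)\le p\,\eps^5Kw^{p-1}\qquad\text{for }x\notin T.
\end{equation}
With $G(x,t)=\int_0^tg(x,s)\,ds$, define $J\in C^2(E)$ by
\[
J(u)=\frac12\|u\|^2+\Co(u)-\int G(x,u)\,d\nu,\qquad \Co(u)=\frac14\int\rho\phi_uu^2\,d\nu .
\]
The form $D(f_1,f_2)=\int f_1(\Gamma*f_2)\,d\nu$ is positive definite and has a positive kernel. Since $\Co''(u)[\varphi,\varphi]=D(\rho u^2,\rho\varphi^2)+2D(\rho u\varphi,\rho u\varphi)$, we have
\begin{equation}\label{conv}
\int\rho\phi_u\varphi^2d\nu\le\Co''(u)[\varphi,\varphi]\le3\int\rho\phi_u\varphi^2d\nu\le12\sqrt{\Co(u)\Co(\varphi)} .
\end{equation}
In particular $\Co$ is convex and $\Co^{1/4}$ is a seminorm.

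Fix a nonzero radially nonincreasing $\zeta\in C_c^\infty(\R^2)$. For every $U=U_{a,b}$,
\begin{equation}\label{beta}
\int\partial_jU\,\partial_l\zeta=0\ \text{ if }j\ne l,\qquad\int\partial_jU\,\partial_j\zeta>0 .
\end{equation}
To fix the position of the circles, we set
\[
\ell_{ij}(u)=\int_{\R^2}u(\xi_i+\eps y)\,\partial_j\zeta(y)\,dy,\qquad
\Phi_\xi(u)=J(u)+\frac12\sum_{i=1}^k\sum_{j=1}^2\ell_{ij}(u)^2 .
\]
A critical point of $\Phi_\xi$ solves, in $A_n$,
\begin{equation}\label{pin}
-\eps^2\Delta u+(V+\rho\phi_u)u=g(x,u)-\frac1r\sum_{i,j}\ell_{ij}(u)\,(\partial_j\zeta)\Bigl(\frac{\cdot-\xi_i}\eps\Bigr).
\end{equation}

Let $\chi$ be a radial cut-off, equal to $1$ in $B(0,s_0)$ and supported in $B(0,2s_0)$. Put $Z_i=\chi(\cdot-\xi_i)U_{\xi_i}((\cdot-\xi_i)/\eps)$ and $Z=\sum Z_i$. The potential $\kappa(x,\omega)$ of the circle $\omega$ with unit line density satisfies
\begin{equation}\label{ker}
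\kappa(x,\omega)=\frac1{2\pi}\log\frac1{|x-\omega|}+O(1),\qquad|\nabla_x\kappa(x,\omega)|\le\frac C{|x-\omega|},
\end{equation}
for $x,\omega$ in a compact subset of $\R^2_+$. Hence $\phi_Z\le Ct_\eps$ in $T$. Together with the uniform continuity of $V$ and $K$ in $T$, this gives
\begin{equation}\label{approx}
\Co(Z)=o(1),\qquad\|\Phi_\xi'(Z)\|=o(1),\qquad\Phi_\xi(Z)=\M(\xi)+o(1).
\end{equation}
Let $E_-$ be the span of the $Z_i$ and $E_+$ its orthogonal complement. For $\eta>0$, consider the open convex set
\[
\mathcal U_\xi=\{u\in E:\ \|u-Z\|<\eta,\ \Co(u)<1\}.
\]

\begin{Lem}\label{Lhess}
There is $\eta>0$ such that, for small $\eps$, $u\in\mathcal U_\xi$ and $\varphi\in E$,
\begin{gather}
\eps^2\int Kw^{p-1}\varphi^2d\nu\le C\Bigl(\|\varphi\|^2+\int\rho\phi_u\varphi^2d\nu\Bigr),\label{hardy}\\
\pm\Phi_\xi''(u)[\varphi,\varphi]\ge c\|\varphi\|^2\qquad\text{if }\varphi\in E_\pm.\label{hess}
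\end{gather}
\end{Lem}

\begin{proof}
Apply Picone's inequality to $\varphi$ times a fixed cut-off that equals $1$ near $0$ and near infinity. On the remaining annulus use Sobolev's inequality. We get
\[
\int Kw^{p-1}\varphi^2\le C\int\bigl(|\nabla\varphi|^2+V\varphi^2+(q_0+q_\infty)\rho h\varphi^2\bigr).
\]
If $q_0+q_\infty>0$, then \eqref{stand} gives $\rho(\xi_i)\ge c$ for some $i$. For small $\eta$ we then have $\int_{B(\xi_i,\eps)}\rho u^2dx\ge c\eps^2$, and so $\phi_u\ge c\eps^2h$. This proves \eqref{hardy}.

Next let
\[
\mathfrak q(\varphi)=\|\varphi\|^2-p\int KZ^{p-1}\varphi^2d\nu+\sum\ell_{ij}(\varphi)^2 .
\]
On $E_-$ we have $\mathfrak q(\varphi)=(1-p+o(1))\|\varphi\|^2$. We claim that $\mathfrak q(\varphi)\ge c\|\varphi\|^2$ on $E_+$. Otherwise there are sequences $\eps\to0$, $\xi\to\bar\xi$ and $\varphi\in E_+$ with $\|\varphi\|=1$ and $\limsup\mathfrak q(\varphi)\le0$. Along a subsequence, $\varphi(\xi_i+\eps\,\cdot)$ converges weakly in $H^1_\loc$ to some $\varphi^i\in H^1(\R^2)$. Denote by $r_i,U_i,\mathcal L_i$ the objects attached to $\bar\xi_i$. Then $\int U_i^p\varphi^i=0$. Rellich's theorem, the decay of $U_i$ and lower semicontinuity give
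\begin{align*}
0&\ge1-p\sum_ir_iK(\bar\xi_i)\int U_i^{p-1}(\varphi^i)^2+\sum_{i,j}\Bigl(\int\varphi^i\partial_j\zeta\Bigr)^2\\
&\ge\sum_ir_i\langle\mathcal L_i\varphi^i,\varphi^i\rangle+\sum_{i,j}\Bigl(\int\varphi^i\partial_j\zeta\Bigr)^2 .
\end{align*}
Thus $\varphi^i\in\ker\mathcal L_i$, and $\varphi^i=0$ by \eqref{beta}. The first line becomes $0\ge1$, which proves the claim.

By \eqref{sob} and H\"older's inequality,
\[
\int_TK|u_+^{p-1}-Z^{p-1}|\varphi^2d\nu\le C\eta^{\min(1,p-1)}\|\varphi\|^2 .
\]
It remains to estimate $\Co''(u)[\varphi,\varphi]-\int_{A_n\setminus T}\partial_tg(x,u)\varphi^2d\nu$. By \eqref{g}, \eqref{conv} and \eqref{hardy}, it is at least $-C\eps^3\|\varphi\|^2$. On $E_-$ it is at most $o(1)\|\varphi\|^2$, by \eqref{conv} and \eqref{approx}. So \eqref{hess} holds for small $\eta$.
\end{proof}

\begin{Prop}\label{Pred}
For small $\eps$, $\Phi_\xi$ has a unique critical point $u=u_\xi$ in $\mathcal U_\xi$. It is a $C^1$ function of $\xi$, and $\|u_\xi-Z\|=o(1)$. The function $F(\xi)=\Phi_\xi(u_\xi)$ satisfies $F=\M+o(1)$ and
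\begin{equation}\label{force}
\frac{\partial F}{\partial\xi_{ij}}=\F_{ij}:=\sum_{l=1}^2\ell_{il}(u)\,\ell_{il}(\partial_ju).
\end{equation}
If $\nabla F(\xi)=0$, then all $\ell_{ij}(u_\xi)$ vanish, $J'(u_\xi)=0$ and $u_\xi>0$ in $A_n$.
\end{Prop}

\begin{proof}
Let $\varphi_\pm\in E_\pm$ range over the bounded closed convex sets defined by $\|\varphi_\pm\|\le\eta/3$ and $\Co(\varphi_+)\le1/2$. Then $Z+\varphi_-+\varphi_+\in\mathcal U_\xi$. By \eqref{hess}, the continuous function $\Phi_\xi(Z+\varphi_-+\varphi_+)$ is concave in $\varphi_-$ and convex in $\varphi_+$. It therefore has a saddle point \cite[Chapter VI]{ET}. At this point $u=Z+\varphi_-+\varphi_+$ satisfies
\[
\Phi_\xi(Z+\varphi_+)\le\Phi_\xi(u)\le\Phi_\xi(Z+\varphi_-).
\]
Expanding the outer terms at $Z$ and using \eqref{hess}, we find $\|u-Z\|\le C\|\Phi'_\xi(Z)\|=o(1)$.

By \eqref{g} and \eqref{hardy}, $\int_{A_n\setminus T}G(x,u)\,d\nu=O(\eps^3)$. Hence $\Phi_\xi(u)=\M(\xi)+\Co(u)+o(1)$, while $\Phi_\xi(Z+\varphi_-)=\M(\xi)+o(1)$. It follows that $\Co(u)=o(1)$, and then $\Co(\varphi_+)=o(1)$. No constraint is active, so $u$ is a critical point, and $\Phi_\xi(u)=\M(\xi)+o(1)$.

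For any $\varphi=\varphi_++\varphi_-\in E$, \eqref{hess} gives $\Phi_\xi''[\varphi,\varphi_+-\varphi_-]\ge c\|\varphi\|^2$ throughout $\mathcal U_\xi$. This yields uniqueness, by integration along a segment, and the invertibility of $\Phi_\xi''$. The functionals $\ell_{ij}$ are smooth in $\xi$ and $Z$ is continuous in $\xi$. So $u_\xi$ is $C^1$ by the implicit function theorem, and \eqref{force} follows.

By \eqref{beta}, the matrices $(\eps\ell_{il}(\partial_ju))_{j,l}$ are close to positive diagonal ones. Thus $\nabla F(\xi)=0$ forces $\ell_{ij}(u)=0$. (On $\X^e$ only $j=2$ occurs, and $\ell_{i1}(u)=0$ by evenness.) Testing \eqref{pin} with $u_-$ and using the strong maximum principle, we get $u>0$.
\end{proof}

\section{Asymptotics of solutions}

Given $\xi$ and $u$, we write $\phi=\phi_u=\sum_i\phi_i+\phi^\out$. Here $\phi_i$ is the potential of the part of $\rho u^2$ lying in $B(\xi_i,s_0)$, and $\phi^\out$ is that of the part lying in $\{d\ge s_0\}$. We also put
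\[
Q_\eps=\frac1{4\pi\eps^2}\int_{\{d<s_0\}}\rho u^2\,dx .
\]

\begin{Lem}[Decay on compact sets]\label{Ldecay}
Let $u=u_\xi$, fix a large $R$ and let $n\ge4R$. Then in $\overline{A_R}$,
\[
|u|\le C_R\,e^{-c\min(d,s_0)/\eps},\qquad\phi^\out\le C_R\,e^{-c/\eps}.
\]
\end{Lem}

\begin{proof}
We use Agmon's method \cite{Agmon}. Let $\theta=c_1\min(d,s_0)/\eps$ and $f=e^\theta u$, with $c_1$ so small that $Z^{p-1}e^{2\theta}\le C$. Test \eqref{pin} with $e^{2\theta}u$. The terms containing $\ell_{ij}$ are bounded, and so is $\int Z^{p-1}f^2d\nu$. By \eqref{sob}, \eqref{g} and \eqref{hardy},
\[
\|f\|^2+\int\rho\phi f^2d\nu\le C+C\bigl(c_1^2+\|u-Z\|^{p-1}+\eps^3\bigr)\Bigl(\|f\|^2+\int\rho\phi f^2d\nu\Bigr).
\]
For small $c_1$ the left-hand side is therefore bounded.

Consider a disc of radius $\eps$ in $T'$ and rescale it to unit size. By Kato's inequality, $|u|$ is a subsolution of a uniformly elliptic planar equation whose potential $K|u|^{p-1}$ is bounded in $L^2$. The source is bounded and vanishes unless $d\le C\eps$. The local maximum estimate gives $|u|\le Ce^{-\theta}$ within distance $s_0/4$ of $T$.

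In $A_{3R}\setminus T$, $\theta$ is constant and $-\Delta|u|\le C_R|u|$. Since $\|f\|_{L^6(dx)}\le C\|f\|$, the local maximum estimate in $\R^3$ extends the bound $|u|\le C_Re^{-\theta}$ to $A_{2R}$. Finally,
\[
\int|\nabla\phi^\out|^2dx\le\int_{\{d\ge s_0\}}\rho\phi u^2dx\le Ce^{-c/\eps},
\]
and $|\Delta\phi^\out|\le C_Re^{-c/\eps}$ in $A_{2R}$. Sobolev's inequality and interior estimates give the bound on $\phi^\out$.
\end{proof}

The next statement is local. It applies to the functions $u_\xi$, by Proposition \ref{Pred} and Lemma \ref{Ldecay}. Since it holds along every sequence, its conclusions for $u_\xi$ are uniform in $\xi$ and $n$.

\begin{Prop}[Force and charge]\label{Ploc}
Let $\eps\to0$ and $\xi\to\bar\xi\in\X$ along a sequence, and let $u=u_\eps$ be symmetric. Suppose that in each $B(\xi_i,s_0)$ the function $u$ solves \eqref{pin} with $g=Ku_+^p$ and satisfies
\[
|u|\le Ce^{-cd/\eps},\qquad\phi^\out\le C\eps^2 .
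\]
Suppose also that $u(\xi_i+\eps\,\cdot)\to U_{\bar\xi_i}$ in $L^2_\loc$. Define $\F$ as in \eqref{force}.
\begin{enumerate}[(a)]
\item The convergence holds in $C^1_\loc$, $Q_\eps\to Q(\bar\xi)$, and $\eps^{-2}\sum\phi_i=\psi_\xi+o(1)h$ uniformly on $\{d\ge s\}$, for each $s>0$.
\item If $V,K\in C^1$, then $\F=\nabla\M(\xi)+o(1)$.
\item If $V,K,\rho\in C^3$, then
\begin{align*}
\F&=\nabla\M(\xi)+t_\eps\nabla\N(\xi)+o(t_\eps),\\
Q_\eps&=Q(\xi)+t_\eps\,\frac{3-p}{p-1}\sum_i\frac{\rho Q^2}{\pi rV}(\xi_i)+o(t_\eps).
\end{align*}
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $i$. In $B(\xi_i,s_0)$, \eqref{ker} gives $\phi_i\le Ct_\eps$ and $|\nabla\phi_i|\le C\eps$. The function $\phi-\phi_i$ is harmonic and $O(\eps^2)$ there, so its gradient is $O(\eps^2)$ in $B(\xi_i,s_0/2)$. Put
\[
v(y)=\chi(4\eps y)\,u(\xi_i+\eps y).
\]
Elliptic estimates give $|v|+|\nabla v|\le Ce^{-c|y|}$ and convergence in $C^1_\loc$. Dominated convergence gives the rest of (a). With \eqref{ker}, it also gives
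\begin{equation}\label{tau}
\tau:=\phi(\xi_i)=t_\eps\Bigl(\frac Q{\pi r}(\xi_i)+o(1)\Bigr),\qquad\phi(\xi_i+\eps y)=\tau+O(\eps^2|y|)
\end{equation}
on the support of $v$.

Let $X=(X_1,X_2)$ be a constant field on $\R^2_+$, or the field $(x',r)$. Multiply \eqref{pin} by $X\cdot\nabla u$ times a cut-off and integrate against $\nu$. Since $X$ is conformal in the plane, we obtain, up to an error $O(e^{-c/\eps})$,
\begin{multline}\label{poh}
\sum_l\ell_{il}(u)\ell_{il}(X\cdot\nabla u)=-\frac1\eps\int r\rho\phi\,v\,X\cdot\nabla v\,dy\\
+\int\Bigl(\frac{X_2}2|\nabla v|^2+\frac{\dv(rVX)}2v^2-\frac{\dv(rKX)}{p+1}v_+^{p+1}\Bigr)dy .
\end{multline}
The divergence is the planar one, and the coefficients are evaluated at $\xi_i+\eps y$. The first term on the right is $O(t_\eps/\eps)$. By \eqref{ids}, the second tends to $X\cdot\nabla\M(\bar\xi_i)$. Constant fields give (b).

We prove (c) in three steps.

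\emph{Step 1: the profile.} Let $a=(V+\tau\rho)(\xi_i)$, $b=K(\xi_i)$, $U=U_{a,b}$ and $\omega=v-U$. Let $r_i$ be the radius of $\xi_i$. By \eqref{pin} and \eqref{tau}, we have in $L^2(\R^2)$
\begin{equation}\label{om}
\mathcal L\omega+\frac1{r_i}\sum_j\Bigl(\int\omega\,\partial_j\zeta\Bigr)\partial_j\zeta=b\mathcal R+\eps\mathcal A(v)+O\bigl(\eps^2+\eps\|\omega\|_{L^2}\bigr),
\end{equation}
where $\mathcal R=v_+^p-U^p-pU^{p-1}\omega$ and
\[
\mathcal A(v)=r_i^{-1}\partial_2v-(\nabla V(\xi_i)\cdot y)\,v+(\nabla K(\xi_i)\cdot y)\,v_+^p .
\]
The operator on the left of \eqref{om} is Fredholm of index zero from $H^1$ to $H^{-1}$ and preserves parity under $y\mapsto-y$. On even functions it equals $\mathcal L$, which is injective there. On odd functions $\mathcal L\ge0$, and the added term is positive definite on $\ker\mathcal L$ by \eqref{beta}. So the operator is invertible, uniformly along the sequence. Since $\omega\to0$ uniformly, $\|\mathcal R\|_{L^2}=o(\|\omega\|_{L^2})$. Hence $\|\omega\|_{H^1}=O(\eps)$.

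\emph{Step 2: the moments.} Test \eqref{om} with the even functions $\varphi=U$ and $\varphi=y\cdot\nabla U$. As $\mathcal A(U)$ is odd, $\int\mathcal A(v)\varphi=O(\eps)$. We have $|\mathcal R|\le C\omega^2$ if $p\ge2$, and $|\mathcal R|\le CU^{p-2}\omega^2$ if $p<2$. In both cases $|\mathcal R\varphi|\le C\omega^2$, because $|\varphi|\le C(1+|y|)U$. Thus $\int\omega\,\mathcal L\varphi=O(\eps^2)$.

Now $\mathcal LU=(1-p)bU^p$ and $\mathcal L(y\cdot\nabla U)=2(bU^p-aU)$. So $\int U^p\omega$, $\int U\omega$ and $\int\nabla U\cdot\nabla\omega$ are all $O(\eps^2)$. Let $e(v)$ be one of $v^2$, $v_+^{p+1}$, $|\nabla v|^2$. Then $\int e(v)=\int e(U)+O(\eps^2)$ and $\int y\,e(v)=O(\eps)$. By Taylor's formula,
\begin{equation}\label{mom}
\int f(\xi_i+\eps y)\,e(v)\,dy=f(\xi_i)\int e(U)\,dy+O\bigl(\eps^2\|f\|_{C^2}\bigr).
\end{equation}
Take $f=r\rho/2$ and $e(v)=v^2$. The contribution of the $i$-th circle to $Q_\eps$ is then
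\[
Q(\xi_i)\Bigl(1+\tau\frac\rho V(\xi_i)\Bigr)^{\frac{3-p}{p-1}}+O(\eps^2).
\]
With \eqref{tau}, this is the expansion of $Q_\eps$.

\emph{Step 3: the force.} Use \eqref{poh} with $X=(1,0)$ and $X=(x',r)$. By Step 1 and parity, $\ell_{il}(u)$ and $\int(y\cdot\nabla v)\partial_l\zeta$ are $O(\eps)$. So the left-hand side is $X(\xi_i)\cdot\F_i+O(\eps^2)$. The Poisson term equals
\[
\frac12\int\dv(r\rho\phi X)v^2dy=\frac\tau2\int\dv(r\rho X)v^2dy+\frac12\int_{B(\xi_i,s_0)}\rho u^2\,X\cdot\nabla\phi_i\,d\nu+O(\eps^2).
\]
The two fields generate the axial translations and the dilations of $\R^3$. Since $\Gamma$ is even and homogeneous of degree $-1$, the last integral vanishes for the first field. For the second it equals
\[
-\frac12\int_{B(\xi_i,s_0)}\rho u^2\phi_i\,d\nu=-\tau Q(\xi_i)+o(t_\eps).
\]
By \eqref{mom} and \eqref{ids}, the other terms on the right of \eqref{poh} add up to
\[
X\cdot\nabla\bigl(r\,\mathcal E(V+\tau\rho,K)\bigr)+O(\eps^2)=X\cdot(\nabla\M+\tau\nabla Q)+O(\eps^2),
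\]
evaluated at $\xi_i$ with $\tau$ held constant. The two fields are independent at $\xi_i$, so
\[
\F_i=\nabla\M+\tau\Bigl(\nabla Q-\frac Q{2r}(0,1)\Bigr)+o(t_\eps).
\]
By \eqref{tau}, the second term is $t_\eps\nabla\N+o(t_\eps)$.
\end{proof}

\begin{Prop}[Location of the circles]\label{Pcrit}
Assume $(\Lambda_1)$, $(\Lambda_2)$ or $(\Lambda_3)$. For small $\eps$ and large $n$, $F$ has a critical point $\xi^{\eps,n}\in\Lambda$, and $\dist(\xi^{\eps,n},\mathcal Z)\to0$ uniformly in $n$.
\end{Prop}

\begin{proof}
In the first two cases, minimize or maximize $F=\M+o(1)$ over $\bar\Lambda$. In the third, use $\nabla F=\nabla\M+o(1)$ and the homotopy invariance of the degree.
\end{proof}

The following lemma will let us apply Proposition \ref{Ploc} to solutions that we did not construct.

\begin{Lem}\label{Lcenter}
Let a sequence of positive symmetric solutions of \eqref{SP} satisfy \eqref{C1} with $\xi^\eps\to\bar\xi\in\X$, and suppose that $\phi^\out\le C\eps^2$ in $\{d<s_0\}$. After moving $\xi^\eps$ by $O(\eps)$ and halving $s_0$, a subsequence satisfies the hypotheses of Proposition \ref{Ploc} with $\F=0$.
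\end{Lem}

\begin{proof}
By \eqref{ker}, $\phi\to0$ near the circles. Along a subsequence, $v_\eps=u_\eps(\xi_i^\eps+\eps\,\cdot)$ converges in $C^1_\loc$ to a nontrivial nonnegative decaying solution of the limit equation, that is, to some $U_{\bar\xi_i}(\cdot-y_0)$. By \eqref{beta}, $U_{\bar\xi_i}*\zeta$ has a strict local maximum at $0$. So $v_\eps*\zeta$ has a critical point $y_\eps\to y_0$. With the centers $\xi_i^\eps+\eps y_\eps$, all $\ell_{ij}(u_\eps)$ vanish. The change of discs modifies $\phi^\out$ and $Q_\eps$ by $O(e^{-c/\eps})$.
\end{proof}

\section{Solution of the initial problem}

\subsection{Comparison outside a large annulus}
We must remove the truncation and control the distant charge, with no upper bound on $K$ or $\rho$. For the first task we use a concave change of unknown, an idea from \cite{BCMR,BC}. For the second we compare $\phi$ pointwise with a majorant of $u$. Comparisons between the two unknowns are classical in Thomas--Fermi--von Weizs\"acker theory \cite{BBL}.

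\begin{Prop}\label{Pext}
Let $u=u_\xi$ with $\xi=\xi^{\eps,n}$, and let $L=-\Delta+\eps^{-2}(V+\rho\phi_u)$. Suppose that there is a large fixed $R$ such that, for small $\eps$ and $n\ge4R$,
\begin{equation}\label{crit}
Lw\ge\eps^2Kw^p\qquad\text{in }\Omega_R .
\end{equation}
Then the conclusion of Theorem \ref{T2}(i) holds.
\end{Prop}

\begin{proof}
\emph{Step 1: the truncation is inactive.} By Lemma \ref{Ldecay}, $u\le Ce^{-c/\eps}\le\delta w$ in $\overline{A_R}\setminus T$. Let $\Sigma=A_n\cap\Omega_R$, and let $z$ solve $Lz=0$ in $\Sigma$ with $z=u$ on $\partial\Sigma$. Both $w$ and $h$ are supersolutions for $L$, so
\begin{equation}\label{z}
0<z\le Ce^{-c/\eps}\min(w,h)\qquad\text{in }\Sigma .
\end{equation}
The function $\mu(s,t)=(s^{1-p}+t^{1-p})^{-1/(p-1)}$ is concave, Lipschitz and homogeneous of degree one on $(0,\infty)^2$, and $\partial_s\mu=(\mu/s)^p$. Put $\bar u=\mu(\delta w,2z)$. By \eqref{z}, $z/(\delta w)\to0$ uniformly, so
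\[
z\le\bar u\le\min(\delta w,2z).
\]
Concavity, homogeneity and \eqref{crit} give
\[
L\bar u\ge\partial_s\mu\;L(\delta w)+\partial_t\mu\;L(2z)\ge\eps^2\delta^{1-p}K\bar u^p\ge\eps^{-2}g(x,\bar u).
\]
Let $f=(u-\bar u)_+\in H^1_0(\Sigma)$. By \eqref{g}, and by Picone's inequality for \eqref{crit},
\[
\langle Lf,f\rangle\le p\eps^3\int Kw^{p-1}f^2\le p\eps\,\langle Lf,f\rangle .
\]
Hence $f=0$ and $u\le\min(\delta w,2z)$ in $\Sigma$. So $g(x,u)=Ku^p$ in $A_n$, and $u$ satisfies \eqref{C1}.

\emph{Step 2: the distant charge.} We claim that
\begin{equation}\label{far}
\phi^\out\le Ce^{-c/\eps}h\qquad\text{in }\R^3 .
\end{equation}
We may assume $\phi^\out>0$. Extend $z$ by zero outside $A_n$. Since $z^2$ and its gradient vanish on $\partial A_n$, the function
\[
\Theta=\bigl(4\eps^2z^2+(\phi^\out)^2\bigr)^{1/2}
\]
belongs to $H^2_\loc(\R^3\setminus\overline{A_R})$. By the convexity of the Euclidean norm and the bound $u\le2z$,
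\[
\Theta\,\Delta\Theta\ge4\eps^2z\Delta z+\phi^\out\Delta\phi^\out=4(V+\rho\phi)z^2-\rho\,\phi^\out u^2\ge0 .
\]
So $\Theta$ is subharmonic in $\R^3\setminus\overline{A_R}$. It vanishes at infinity and is $O(e^{-c/\eps})$ on $\partial A_R$ by Lemma \ref{Ldecay}. The maximum principle gives \eqref{far} outside $A_R$, and Lemma \ref{Ldecay} gives it inside.

\emph{Step 3: the limit $n\to\infty$.} Fix $\eps$ and write $u_n,\phi_n$ for $u,\phi$. These functions are bounded by $Ch$, hence bounded in $W^{2,q}_\loc(\Omega)$ for every $q<\infty$. Along a subsequence, $\xi^{\eps,n}\to\xi^\eps$ and $(u_n,\phi_n)\to(u_\eps,\phi_\eps)$ in $C^1_\loc(\Omega)$. The limit solves \eqref{SP} in $\Omega$. By Fatou's lemma, $0\le\phi_\eps-\phi_{u_\eps}\le Ch$. This difference is harmonic in $\Omega$, so it vanishes.

The bounds \eqref{C1} and \eqref{far} and Proposition \ref{Ploc}(a) are uniform in $n$. They give \eqref{C1}, \eqref{C2} and the convergence of the profiles of $u_\eps$. The strong maximum principle gives $u_\eps>0$ in $\Omega$.

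Finally, $\|u_n\|\le C$ and $\Co(u_n)<1$, so $u_\eps$ lies in the space \eqref{space}. Let $\varphi$ belong to that space. By \eqref{conv} and Hardy's inequality, $\varphi$ is a limit of functions compactly supported in $\Omega$ for the quadratic form $\int(|\nabla\varphi|^2+(V+\rho\phi_\eps)\varphi^2)$. By Picone's inequality, this form controls $\int Ku_\eps^{p-1}\varphi^2$. The equation can therefore be tested with $\varphi$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Replacing $\Lambda$ by a small neighbourhood of $\mathcal Z$ preserves $(\Lambda_1)$, $(\Lambda_2)$ or $(\Lambda_3)$. We can then choose $q_\infty\in I_\infty$, either zero or smaller than $\min_{\bar\Lambda}Q$, and $q_0\in I_0$, either zero or smaller than $\min_{\bar\Lambda}P$. In particular \eqref{stand} holds. By \eqref{psi} and Proposition \ref{Ploc}(a), there is a large $R$ such that, for small $\eps$,
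\[
\eps^{-2}\phi\ge\frac{q_\infty}{|x|}\ \text{ for }|x|>R,\qquad\eps^{-2}\phi\ge q_0\ \text{ for }|x|<\frac1R .
\]
Since $\eps^{-2}\ge\lambda$, we get $Lw\ge Kw^p$ in $\Omega_R$, and Proposition \ref{Pext} applies.

(ii) Let $q>Q(\bar\xi)$. By \eqref{psi} and \eqref{C2}, for some $\eps<1$ we have $\phi_{u_\eps}\le\eps^2q/|x|$ near infinity. Then $w=u_\eps$ satisfies \eqref{Winf} with $\lambda=\eps^{-2}$. Hence $Q(\bar\xi)\ge Q_*$. In the same way, $P(\bar\xi)\ge P_*$.

By \eqref{C2}, $\phi^\out\le C\eps^2$ in $\{d\ge s_0/2\}$. As $\phi^\out$ is harmonic in $\{d<s_0\}$, the bound holds everywhere. Lemma \ref{Lcenter} and Proposition \ref{Ploc}(b) give $\nabla\M(\bar\xi)=0$.
\end{proof}

\subsection{Comparison functions}

\begin{Lem}\label{Lbar}
We have $0\in I_\infty$ if one of the following holds as $|x|\to\infty$:
\begin{enumerate}[(1)]
\item $K=O(|x|^\sigma)$ for some $\sigma<p-3$;
\item $\liminf|x|^2V>0$ and $K=O(|x|^\sigma)$ for some $\sigma$;
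\item $\liminf|x|^\alpha V>0$ and $K=O(\exp(\sigma|x|^{1-\alpha/2}))$ for some $\alpha<2$ and some $\sigma$.
\end{enumerate}
We have $0\in I_0$ if one of them holds as $x\to0$, now with $\sigma>-2$ in {\rm(1)} and $\alpha>2$ in {\rm(3)}. Moreover, $Q_*=0$ if $K$ grows at most polynomially and $|x|^2V+|x|\rho\to\infty$ at infinity.
\end{Lem}

\begin{proof}
In case (1), take a small multiple of $|x|^{-1}-|x|^{\sigma+2-p}$ at infinity, and of $1-|x|^{\sigma+2}$ at the origin. In case (2), take $|x|^{-b}$ at infinity and $|x|^b$ at the origin. In case (3), take $\exp(-b|x|^{1-\alpha/2})$. In the last two cases, first choose $b$ large and then $\lambda$ large. For the final assertion, $|x|^{-b}$ with $b$ large works for every $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{Lbar} gives $0\in I_0$ and $Q_*=0$, while $Q(0,r^*)>0$. Apply Theorem \ref{T2}(i) with a small interval $\Lambda\subset\X^e$ around $(0,r^*)$.
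\end{proof}

In model (A), the next computation is the known critical exponent for a Hardy potential; see for instance \cite{LLM}.

\begin{Lem}\label{Lmodel}
Assume {\rm(A)} or {\rm(B)}. Then $Q_*=q_*$. Moreover, for each $b>0$ there is a radial $w>0$ such that, for large $|x|$,
\begin{equation}\label{edge}
-\Delta w+\rho\Bigl(\frac{q_*}{|x|}-\frac b{|x|^2}\Bigr)w\ge0,\qquad Kw^{p-1}\le\frac\rho{|x|} .
\end{equation}
\end{Lem}

\begin{proof}
Take $w=|x|^{-\gamma}-b|x|^{-\gamma-1}$ in (A) and $w=e^{-\gamma\sqrt{|x|}}$ in (B). Then $-\Delta w+q_*\rho w/|x|$ equals $2\gamma b|x|^{-\gamma-3}$ and $\frac34\gamma|x|^{-3/2}w$ respectively. This gives \eqref{edge}. Small multiples of $w$ show that every $q>q_*$ lies in $I_\infty$.

Suppose that some $w$ satisfies \eqref{Winf} with $q<q_*$. Let $w_\beta=|x|^{-\beta}$ in (A) and $w_\beta=e^{-\beta\sqrt{|x|}}$ in (B). For $\beta<\gamma$ close to $\gamma$, $w_\beta$ is a subsolution for $-\Delta+q\rho/|x|$ near infinity, and it tends to zero. So $w\ge cw_\beta$, and $Kw^{p-1}|x|/\rho\to\infty$. But Picone's inequality bounds the means of this quantity over the annuli $\{R<|x|<2R\}$, a contradiction.
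\end{proof}

\subsection{Below and at the critical charge}
For radial tails, the critical charge is a lower bound for the charge of every positive solution, whatever its symmetry or decay.

\begin{Prop}\label{Pcharge}
Let $V,K,\rho$ be radial for large $|x|$, and let $\eps\le1$. Every positive solution of \eqref{SP} satisfies
\[
\int_{\R^3}\rho u^2\ge4\pi\eps^2Q_* .
\]
\end{Prop}

\begin{proof}
We may assume $N:=\int\rho u^2<\infty$. Denote spherical means by a bar and put $w=\exp(\overline{\log u})$. Since $\Delta u/u=\Delta\log u+|\nabla\log u|^2$, Jensen's inequality gives $\Delta w/w\le\overline{\Delta u/u}$ and $w^{p-1}\le\overline{u^{p-1}}$. By Newton's theorem, $\bar\phi\le N/(4\pi|x|)$. Hence, for large $|x|$,
\[
\eps^2\frac{\Delta w}w\le V+\frac{N\rho}{4\pi|x|}-Kw^{p-1}.
\]
Thus $N/(4\pi\eps^2)\in I_\infty$.
\end{proof}

\begin{Lem}\label{Lescape}
Assume {\rm(A)} or {\rm(B)}. If positive solutions satisfy the upper bound in \eqref{C1} with $\xi^\eps\to\bar\xi\in\X$, then $\int_{\{d\ge s_0\}}\rho u^2\le Ce^{-c/\eps}$ and $\phi^\out\le Ce^{-c/\eps}$.
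\end{Lem}

\begin{proof}
For large $R$, let $S_R=\{R<|x|<2R\}$ and let $\phi_R$ be the mean of $\phi$ over $\{R/2<|x|<4R\}$. By Picone's inequality, the mean of $Ku^{p-1}$ over $S_R$ is at most $C(R^{-2}+\rho(R)\phi_R)$. Let $s=\min(1,(p-1)/2)$. In $S_R$ we have $u^2\le Ce^{-c/\eps}R^{s-2}u^s$. Jensen's inequality now gives
\begin{equation}\label{dyad}
\int_{S_R}\rho u^2\le Ce^{-c/\eps}R^{-\beta}(1+R\phi_R)^{1/2},
\end{equation}
with $\beta=(\gamma-1)s>0$ in (A) and $\beta=1$ in (B).

Fix $\eps$ for a moment. In (A), $\rho u^2\le Ch^3$, so $R\phi_R=O(\log R)$. In (B), $\phi_R=O(1)$ because $\phi$ is superharmonic. Summing \eqref{dyad} over dyadic $R$ shows that $N=\int\rho u^2$ is finite. Then $R\phi_R\le CN$ by Newton's theorem, and a second summation gives
\[
\int_{\{d\ge s_0\}}\rho u^2\le Ce^{-c/\eps}(1+N)^{1/2}.
\]
The rest of $N$ is $O(\eps^2)$. So $N$ is bounded, and the first estimate follows. The second holds because the density of $\phi^\out$ is exponentially small in $L^1\cap L^\infty$.
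\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemmas \ref{Lbar} and \ref{Lmodel} give $0\in I_0$ and $Q_*=q_*$.

Consider a sequence of positive solutions that satisfy the upper bound in \eqref{C1}, with $\xi^\eps\to\bar\xi$. By Proposition \ref{Pcharge} and Lemma \ref{Lescape},
\begin{equation}\label{low}
Q_\eps\ge Q_*-Ce^{-c/\eps}.
\end{equation}
If $Q(\bar\xi)=0$, then $\rho$ vanishes on the limit circles and $Q_\eps\to0$. This contradicts \eqref{low}, as $Q_*>0$. For symmetric solutions satisfying \eqref{C1}, Lemmas \ref{Lescape} and \ref{Lcenter} allow us to use Proposition \ref{Ploc}. So $Q_\eps\to Q(\bar\xi)$, and (i) follows.

In the setting of (ii), suppose that $\F=0$ and $\xi\to\bar\xi$. Proposition \ref{Ploc}(c) gives $\xi=\bar\xi-t_\eps(D^2\M)^{-1}\nabla\N(\bar\xi)+o(t_\eps)$, and therefore
\begin{equation}\label{exp}
Q_\eps=Q_*+t_\eps\bigl(\mathcal B+o(1)\bigr).
\end{equation}
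If $\mathcal B<0$, this contradicts \eqref{low}.

Let $\mathcal B>0$. A small ball $\Lambda$ around $\bar\xi$ satisfies $(\Lambda_3)$, with $Q>0$ on $\bar\Lambda$. Choose $R_1$ such that $|x|\le R_1$ on $T$. Near infinity, take $w$ from \eqref{edge} with $b=(Q_*+1)R_1$. Sections 2 and 3 apply with $q_\infty=Q_*+1$ and $q_0=0$. The solutions at $\xi^{\eps,n}$ satisfy \eqref{exp} uniformly in $n$. Hence $Q_\eps\ge Q_*+\eps^2$ for small $\eps$, and
\[
\eps^{-2}\phi\ge\frac{Q_*+\eps^2}{|x|+R_1}\ge\frac{Q_*+\eps^2}{|x|}-\frac b{|x|^2}.
\]
By \eqref{edge}, $Lw\ge\eps^2\rho w/|x|\ge\eps^2Kw^p$ outside a fixed ball. Near the origin, \eqref{crit} holds because $q_0=0$. Proposition \ref{Pext} completes the proof.
\end{proof}

\section{Remarks and further results}

\subsection{The earlier growth conditions}\label{Scomp}
In the proof of Theorem \ref{T2}(i), the continuity of $\rho$ serves only to bound $\phi$ from below and to identify the limit in \eqref{C2}. So all the conclusions except \eqref{C2} hold for $\rho\in L^\infty_\loc(\Omega)$, if $Q$ and $P$ are computed from a nonnegative continuous minorant of $\rho$. When $0\in I_0\cap I_\infty$, the minorant $0$ will do.

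By Lemma \ref{Lbar}, we thus obtain existence and concentration for every $p>1$ under the conditions $(\mathcal G_0^j)$ and $(\mathcal G_\infty^1)$ of \cite{BDM}. The same is true under $(\mathcal G_\infty^2)$ and $(\mathcal G_\infty^3)$ when the lower bound in them is satisfied by $V$.

These last two conditions are (2) and (3) of Lemma \ref{Lbar}, but with $V$ replaced by $V+\rho/(1+|x|)$ and with $\sigma$ still arbitrary. In that form they are not sufficient. Model (A) satisfies $(\mathcal G_\infty^2)$, and model (B) satisfies $(\mathcal G_\infty^3)$ with $\alpha=1$. Take $p>3$ and continuous radial coefficients with these tails, such that $\M(0,\cdot)$ has a positive strict local minimum at $r^*$ and $\rho(r^*)=0$. The hypotheses of \cite[Theorem 2]{BDM} hold for a thin torus around this circle, and its conclusion is excluded by Theorem \ref{T3}(i). Symmetric solutions are excluded for $\rho(r^*)>0$ as well, once $\sigma$ is large.

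The reason is that the lower bound on $\phi$ used in \cite[Section 4]{BDM} is at best of order $\eps^2$. It cannot produce decay rates of order $1/\eps$. Theorem 1 of \cite{BDM} is not affected. (We refer to the arXiv version.)

\subsection{Several circles}
Charges add up, and $\M$ does not depend on $\rho$. In either model, let $\xi_1,\xi_2$ be nondegenerate critical circles, and choose $\rho$ near them so that
\[
\max\bigl(Q(\xi_1),Q(\xi_2)\bigr)<Q_*<Q(\xi_1)+Q(\xi_2).
\]
Then symmetric solutions concentrate on the pair, although none concentrate on either circle alone.

\subsection{The case of equality}
If $\rho/V$ is constant near the circles in Theorem \ref{T3}(ii), then $\nabla Q(\bar\xi)=0$ and $\mathcal B$ has the sign of $3-p$. The critical charge is then sufficient for $p<3$ and insufficient for $p>3$.

At a saddle point of $\M$, $\mathcal B$ is a quadratic polynomial in $\nabla\rho$ with indefinite leading part. Its sign can be reversed by modifying $\rho$ near the circle, without changing $Q(\bar\xi)$. Hence no condition on $Q(\bar\xi)$, $P(\bar\xi)$ and the potentials near $0$ and infinity can close the gap between the two parts of Theorem \ref{T2}. We do not treat the case $\mathcal B=0$, nor equality for general tails.

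\subsection{Concentration driven by $\rho$}
It is asked in \cite{BDM} whether $\rho$ can locate the concentration when $V\equiv K\equiv1$; for points, see \cite{IV,MT}. For a fixed circle, Theorem \ref{T2}(ii) rules this out, because $\M$ is then a multiple of $r$. The corresponding degenerate situation for circles is that of a constant $\M$.

\begin{Thm}
Let $p>1$ and $V,K,\rho\in C^3$, and let $\Lambda$ be a relatively compact open subset of $\X$ or $\X^e$ on which $\M$ is constant. Suppose that $\nabla\N\ne0$ on $\partial\Lambda$ and $\deg(\nabla\N,\Lambda,0)\ne0$. If the set $\mathcal Z$ of critical points of $\N$ in $\Lambda$ consists of admissible points, then the conclusion of Theorem \ref{T2}(i) holds.
\end{Thm}

\begin{proof}
Shrink $\Lambda$ and choose $q_0,q_\infty$ as in the proof of Theorem \ref{T2}. By Proposition \ref{Ploc}(c), $t_\eps^{-1}\nabla F\to\nabla\N$ uniformly on $\bar\Lambda$. This gives the conclusion of Proposition \ref{Pcrit}, and the rest of the proof is unchanged.
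\end{proof}

For example, let $V\equiv1$ and $K=|x|^{(p-1)/2}$, and let $\rho$ be smooth and radial with $\inf\rho>0$. Then every nondegenerate critical point of $\rho(r)^2/r$ is the radius of a circle of concentration.

\end{document}
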